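\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Cluster Editing:\\ Kernelization by Merging Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cao and Chen gave a kernel of $2k$ vertices for the weighted {\sc
  cluster editing} problem, based on a series of lemmas on edge cuts and
  a reduction in three steps.  We give a simpler proof of their theorem.
  The reduction is the ordinary merging of a vertex set.  One exchange
  argument shows that it is safe, and one inequality shows that it keeps
  the weights positive.  We also prove the ${\cal O}(n^2)$ time bound,
  using nothing more than arrays.  The proof is self-contained.
\end{abstract}

\section{Introduction}

When objects are compared two at a time, the outcomes are seldom
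consistent with any division of the objects into groups.  The {\sc
cluster editing} problem asks for the cheapest way to make them
consistent.  Let $G=(V,E)$ be a graph on $n$ vertices.  A {\it weight
function} $\pi$ assigns a positive integer or $+\infty$ to every
unordered pair of distinct vertices, adjacent or not.
\begin{quote}
  (Weighted) {\sc cluster editing}: Given a graph $G$, a weight function
  $\pi$, and an integer $k$, decide whether inserting and deleting edges
  of total weight at most $k$ can make every component of $G$ a clique.
\end{quote}

The problem is NP-complete even for unit weights \cite{shamir}.  For unit
weights, Gramm et al.~\cite{gramm} found a kernel of ${\cal O}(k^2)$
vertices.  Using critical cliques, Guo \cite{guo} lowered the bound to
$4k$, and Chen and Meng \cite{chen-meng} to $2k$.  For general weights,
B\"ocker et al.~\cite{going-weighted} gave a quadratic kernel, and Cao
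and Chen \cite{cao-chen,cao-chen-journal} a kernel of $2k$ vertices.  Cao
and Ke \cite{cao-ke} later wrote down a short form of the latter argument
for the variant that allows only deletions.  There the reducible part of
the graph can always be removed outright, which is no longer true when
insertions are allowed.

This paper reproves the main theorem of \cite{cao-chen}, in the following
form.

\begin{theorem}\label{thm:main}
  Given an instance $(G,\pi,k)$ of weighted {\sc cluster editing}, one
  can in deterministic time ${\cal O}(n^2)$ either correctly reject it,
  or produce an equivalent instance $(G',\pi',k')$ with $k'\le k$ and at
  most $2k'$ vertices.
\end{theorem}

To reject, the algorithm may output the empty graph with parameter $-1$.
As usual, $G$ and $\pi$ are given as matrices, and comparing weights or
computing with integers of ${\cal O}(\log n)$ bits takes constant time.

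\paragraph{Our contribution.}
The condition under which a neighborhood is reduced, and the idea of
charging each edit to its two ends, are those of Cao and Chen.  The
differences from \cite{cao-chen} are as follows.
\begin{enumerate}
\item The cutting lemmas are not needed, and neither is an analysis of
  when they are tight.  One exchange replaces them
  (Lemma~\ref{lem:exchange}).  It is the argument behind the almost-clique
  rule of B\"ocker, Briesemeister, and Klau \cite{exact} (see also
  \cite{schulz}), of which that lemma is a special case.
\item Cao and Chen complete the neighborhood, prune its boundary, and
  then attach a gadget with infinite weights.  To justify this they prove
  that at most one outside vertex joins the cluster of the neighborhood.
  We need neither these steps nor this fact.  We apply the standard merge
  of \cite{going-weighted}, and observe that its one drawback, the
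  creation of weight zero, occurs only when the merged vertex is isolated
  and can be deleted (Lemma~\ref{lem:safe}).  Firbas and Sorge
  \cite{firbas-sorge} also delete isolated merged vertices, in a
  branching algorithm that avoids weight zero by parity.
\item We prove the time bound.  It is stated without an analysis in
  \cite{cao-chen}, and the abstract of the journal version
  \cite{cao-chen-journal} omits it.  Testing every neighborhood directly,
  even once, can take cubic time.  We instead obtain each test from an
  earlier one for a similar neighborhood, an idea that Bj\"orklund and
  Lingas \cite{bjorklund-lingas} used for matrix multiplication.
\end{enumerate}
Sections~\ref{sec:exchange} and~\ref{sec:kernel} give the kernel, and
Section~\ref{sec:time} gives the running time.

\section{An Exchange Lemma}\label{sec:exchange}

An instance with $k<0$ is rejected at once.  For $k\ge0$, lowering every
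weight above $k+1$ to $k+1$ does not change the answer.  We call this
{\it capping}, and assume from now on that all weights are finite.

A pair of nonadjacent vertices is an {\it anti-edge}, and $N[v]$ consists
of $v$ and its neighbors.  A {\it clustering} is a partition of $V$ into
{\it clusters}.  It {\it pays} for the edges between different clusters
and for the anti-edges inside clusters, and its {\it cost} is the total
weight of these pairs.  With $\omega(G)$ denoting the minimum cost, the
problem asks whether $\omega(G)\le k$.

For $X\subseteq V$, let $\delta(X)$ be the total weight of the anti-edges
inside $X$, and $\gamma(X)$ the total weight of the edges with exactly
one end in $X$.  Following \cite{cao-chen}, we put
\[
  \rho(X)=2\delta(X)+\gamma(X),
\]
and call $X$ {\it reducible} if $\rho(X)<|X|$.

\begin{lemma}\label{lem:exchange}
  If $X$ is reducible, then some optimal clustering has all of $X$ in one
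  cluster.
\end{lemma}

\begin{proof}
  Suppose that an optimal clustering has a cluster containing exactly $i$
  vertices of $X$, where $0<i<|X|$.  Then it separates at least
  $i(|X|-i)\ge|X|-1$ pairs inside $X$.  At most $\delta(X)$ of them are
  anti-edges, so on pairs inside $X$ it pays at least
  \[
    |X|-1-\delta(X)\;\ge\;\rho(X)-\delta(X)\;=\;\delta(X)+\gamma(X).
  \]
  Take the vertices of $X$ out of their clusters and make $X$ a new
  cluster.  The pairs meeting $X$ now cost exactly $\delta(X)+\gamma(X)$,
  and the other pairs cost what they did before.  Hence the new
  clustering is also optimal.
\end{proof}

\section{The kernelization algorithm}\label{sec:kernel}

Given a set $X$ and a vertex $x\notin X$, write $a_x$ for the total
weight of the edges between $x$ and $X$, and $b_x$ for that of the
anti-edges.  To {\it merge} $X$ is to replace it by one new vertex $z$,
where each pair $\{z,x\}$ has weight $|a_x-b_x|$ and is an edge exactly
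when $a_x>b_x$.  The algorithm applies the following rule for as long as
it can.

\paragraph{The Rule.}
If $X=N[v]$ is reducible for some vertex $v$, then merge $X$, and
decrease $k$ by
\[
  c=\delta(X)+\sum_{x\notin X}\min(a_x,b_x).
\]
Delete the new vertex $z$ if it has no neighbor.

\begin{lemma}\label{lem:safe}
  The graph $G'$ produced by the rule satisfies
  $\omega(G)=\omega(G')+c$, and all its weights are positive integers.
  If $z$ is kept, then it has exactly one neighbor.
\end{lemma}

\begin{proof}
  Let $H$ be the merged graph, in which weight zero is allowed for the
  moment.  The clusterings of $H$ correspond to the clusterings of $G$
  that have $X$ in one cluster.  In $G$, such a clustering pays
  $\delta(X)$ inside $X$.  Between $x$ and $X$ it pays $a_x$ if they are
  apart and $b_x$ if they are together.  In both cases this is
  $\min(a_x,b_x)$ more than it pays for $\{z,x\}$ in $H$.  So
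  corresponding costs differ by $c$, and Lemma~\ref{lem:exchange} gives
  $\omega(G)=\omega(H)+c$.  A vertex without neighbors can be made a
  cluster by itself for free, so $\omega(H)=\omega(G')$.

  For every $x\notin X$ we have
  \[
    a_x+b_x\;\ge\;|X|\;>\;\gamma(X)\;=\;\sum_{y\notin X}a_y .
  \]
  Thus $a_x\ge b_x$ forces $a_x$ to be more than half of the last sum,
  which can happen for at most one $x$.  If $z$ is kept, then this $x$
  exists and has $a_x>b_x$, while $a_y<b_y$ for all other $y$.  So $x$ is
  the only neighbor of $z$, and no weight is zero.
\end{proof}

\begin{lemma}\label{lem:size}
  If the rule does not apply to $G$, then $G$ has at most $2\omega(G)$
  vertices.
\end{lemma}

\begin{proof}
  Fix an optimal clustering, and charge each vertex the total weight of
  the paid pairs containing it.  The charges add up to $2\omega(G)$, and
  those in a cluster $C$ add up to $\rho(C)$.  It suffices to show that
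  $\rho(C)\ge|C|$.  This is clear if no vertex of $C$ has charge zero.
  If $v\in C$ has charge zero, then $C=N[v]$, which is not reducible.
\end{proof}

\section{On the running time}\label{sec:time}

To find where the rule applies, we keep a {\it table} of the values
$\rho(N[v])$ and $|N[v]|$ for all vertices $v$.  Note that $\rho(Y)$ is a
sum with one term for each pair of vertices: twice the weight for an
anti-edge inside $Y$, the weight for an edge leaving $Y$, and zero
otherwise.  To {\it toggle} a vertex is to add it to $Y$ or remove it
from $Y$.  A toggle affects only the terms of pairs containing that
vertex, so $\rho(Y)$ can be updated in time ${\cal O}(n)$.

\begin{lemma}\label{lem:table}
  In time ${\cal O}(n^2+nk)$, one can either compute the table or
  conclude that $\omega(G)>k$.
\end{lemma}

\begin{proof}
  The {\it record} of a set $Y$ consists of $Y$, the value $\rho(Y)$, and
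  the $n$ distances $|Y\triangle N[w]|$ for $w\in V$, where $\triangle$
  is the symmetric difference.  A toggle changes each distance by one, so
  the whole record can be updated in time ${\cal O}(n)$.

  Store the record of the empty set, and go through the vertices in any
  order.  At vertex $v$, use the stored distances to find a stored set
  $Y$ closest to $N[v]$.  Copy its record, toggle the vertices of
  $Y\triangle N[v]$, and store the result, which is the record of $N[v]$.
  This takes time ${\cal O}(n^2)$, plus ${\cal O}(n)$ for each toggle.

  Suppose that some clustering has cost at most $k$.  For $v$ in a
  cluster $C$, let $d(v)=|N[v]\triangle C|$.  This is the number of paid
  pairs containing $v$, so $\sum_v d(v)\le2k$.  Let $u_1,\dots,u_t$ be
  the vertices of $C$ in the order in which they are visited.  Then $u_1$
  needs at most $|N[u_1]|\le|C|+d(u_1)$ toggles, and each later $u_j$
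  needs at most $|N[u_{j-1}]\triangle N[u_j]|\le d(u_{j-1})+d(u_j)$.
  Summing over all clusters gives at most $n+2\sum_v d(v)\le n+4k$
  toggles.  If more are called for, we stop and conclude that
  $\omega(G)>k$.
\end{proof}

\begin{lemma}\label{lem:update}
  Given the table, the rule can be applied exhaustively in time
  ${\cal O}(n^2)$.
\end{lemma}

\begin{proof}
  When one edge $\{u,w\}$ is inserted or deleted, the table can be
  updated in time ${\cal O}(n)$: correct one term of each $\rho(N[v])$,
  and then toggle one vertex in each of $N[u]$ and $N[w]$.

  A scan of the table finds a reducible $X=N[v]$, if there is one.  We
  compute $c$ and all $a_x,b_x$ in time ${\cal O}(n|X|)$, and carry out
  the rule as follows.  Delete the edges leaving $X$, of which there are
  at most $\gamma(X)<|X|$.  Discard $X$, which now contributes nothing to
  the entries of the other vertices.  If $z$ is to be kept, add it as an
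  isolated vertex with its prescribed weights, and insert its single edge
  (Lemma~\ref{lem:safe}).  All of this takes time ${\cal O}(n|X|)$.

  The number of vertices drops by at least $|X|/2$, because for $|X|=1$
  the vertex $z$ is isolated and is deleted.  Hence the sizes $|X|$ add
  up to at most $2n$ over all applications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Reject if $k<0$, and otherwise cap the weights.  If $n\le2k$, output
  the instance.  So let $k<n/2$.  Then every weight is at most $n$, and
  since merging does not increase the total weight, all numbers below
  have ${\cal O}(\log n)$ bits.  In time ${\cal O}(n^2)$,
  Lemma~\ref{lem:table} either rejects the instance or computes the
  table, and Lemma~\ref{lem:update} then applies the rule exhaustively.
  By Lemma~\ref{lem:safe}, the result $(G',\pi',k')$ is an equivalent
  instance with $k'\le k$.  If $G'$ has more than $2k'$ vertices, then
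  $\omega(G')>k'$ by Lemma~\ref{lem:size}, and we reject.  Otherwise we
  output the instance, capped once more so that its weights are also
  bounded in terms of $k'$.
\end{proof}

\section{Discussion}

Like the rule of \cite{cao-chen}, ours does not consult $k$.  Apart from
capping, the parameter serves only to stop the algorithm.  It is also the
reason for the quadratic time: an instance that needs shrinking has
$k<n/2$, so its neighborhoods must be close to the clusters of any
solution.

Comparing $a_x$ with $b_x$ directly also removes a small difficulty.  In
\cite{cao-chen}, a vertex $x$ stays attached to $X$ when $a_x>|X|/2$, and
its new edge gets weight $a_x-b_x$.  This need not be positive.  For
example, let $X=N[v]$ be a triangle, let $x$ be adjacent to its two
vertices other than $v$, and let all weights be $1$ except
$\pi(v,x)=5$.  Then $a_x-b_x=-3$.  Our rule simply deletes $X$ here.

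The kernel is a weighted instance, as in the main theorem of
\cite{cao-chen}.  That paper also sketches separate rules for unweighted
output and for real weights, which we have not treated.

\small
\begin{thebibliography}{12}

\bibitem{bjorklund-lingas}
Bj\"orklund, A., Lingas, A.:
Fast Boolean matrix multiplication for highly clustered data.
In: {\em WADS}, LNCS vol.~2125, pp.~258--263. Springer (2001)

\bibitem{going-weighted}
B\"ocker, S., Briesemeister, S., Bui, Q. B. A., Truss, A.:
Going weighted: parameterized algorithms for cluster editing.
{\em Theoretical Computer Science} 410, 5467--5480 (2009)

\bibitem{exact}
B\"ocker, S., Briesemeister, S., Klau, G. W.:
Exact algorithms for cluster editing: evaluation and experiments.
{\em Algorithmica} 60(2), 316--334 (2011)

\bibitem{cao-chen}
Cao, Y., Chen, J.:
Cluster editing: kernelization based on edge cuts.
arXiv:1008.4250 (2010)

\bibitem{cao-chen-journal}
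Cao, Y., Chen, J.:
Cluster editing: kernelization based on edge cuts.
{\em Algorithmica} 64(1), 152--169 (2012)

\bibitem{cao-ke}
Cao, Y., Ke, Y.:
Improved kernels for edge modification problems.
In: {\em IPEC}, LIPIcs vol.~214, 13:1--13:14 (2021)

\bibitem{chen-meng}
Chen, J., Meng, J.:
A $2k$ kernel for the cluster editing problem.
In: {\em COCOON}, LNCS vol.~6196, pp.~459--468. Springer (2010)

\bibitem{firbas-sorge}
Firbas, A., Sorge, M.:
Cluster editing in subexponential fixed-parameter time.
arXiv:2611.27956 (2026)

\bibitem{gramm}
Gramm, J., Guo, J., H\"uffner, F., Niedermeier, R.:
Graph-modeled data clustering: exact algorithms for clique generation.
{\em Theory of Computing Systems} 38(4), 373--392 (2005)

\bibitem{guo}
Guo, J.:
A more effective linear kernelization for cluster editing.
{\em Theoretical Computer Science} 410(8--10), 718--726 (2009)

\bibitem{schulz}
Schulz, H., Nichterlein, A., Niedermeier, R., Weyand, C.:
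Applying a cut-based data reduction rule for weighted cluster editing in
polynomial time.
In: {\em IPEC}, LIPIcs vol.~249, Article 25 (2022)

\bibitem{shamir}
Shamir, R., Sharan, R., Tsur, D.:
Cluster graph modification problems.
{\em Discrete Applied Mathematics} 144(1--2), 173--182 (2004)

\end{thebibliography}
\end{document}
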